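# The robust Halmos–Savage theorem without duality, and multi-period large financial markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuchiero, Klein, Köstenberger and Schmidt proved two quantitative Halmos–Savage theorems for non-dominated sets of priors, assuming a robust $L^1$–$L^\infty$ duality. Under the same assumption they deduced two fundamental theorems of asset pricing for large one-period markets. We replace the two Halmos–Savage theorems by one inequality with optimal constants, and we determine exactly which sets of priors satisfy it. We then show that the inequality always holds for the martingale measures of an arbitrage-free Bouchard–Nutz market, even when the abstract theorem is false for its priors. Both fundamental theorems follow without the duality assumption, for any number of periods and with static options.

## 1. Previous results

Let $\mathcal P$ be a nonempty convex set of probabilities ("priors") on $(\Omega,\mathcal F)$. A measurable set is *polar* if it is null for every prior, and *quasi-surely* (q.s.) means outside a polar set. We write $Q\lll\mathcal P$ if $Q\ll P$ for some $P\in\mathcal P$, and $\mathcal Q\lll\mathcal P$ if this holds for every $Q\in\mathcal Q$.

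Let $E$ be the space of finite signed measures $\mu\lll\mathcal P$, with the total variation norm. The duality assumption of [CKKS] is:

**(D)** Every continuous linear functional on $E$ is $\mu\mapsto\int h\,d\mu$ for some bounded measurable $h$.

Under (D), the following are proved in [CKKS, Theorems 2.3 and 2.4] for every nonempty convex set of probabilities $\mathcal Q\lll\mathcal P$ and all $\varepsilon,\delta>0$.

**(HS)** Suppose that whenever $P(A)\ge\varepsilon$ for some $P\in\mathcal P$, some $Q\in\mathcal Q$ has $Q(A)\ge\delta$. Then for each $P\in\mathcal P$ there is $Q\in\mathcal Q$ such that $P(A)\ge2\varepsilon$ implies $Q(A)\ge\varepsilon\delta/2$.

**(HS′)** Suppose that whenever $P(A)<\delta$ for some $P\in\mathcal P$, some $Q\in\mathcal Q$ has $Q(A)<\varepsilon$. Then for each $P\in\mathcal P$ there is $Q\in\mathcal Q$ such that $P(A)<\varepsilon\delta$ implies $Q(A)<2\varepsilon$.

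The case $\mathcal P=\{P\}$ is due to Klein and Schachermayer [KS1]. In [CKKS] these theorems are used to characterize the absence of asymptotic arbitrage in one-period markets satisfying (D), following the single-prior theory of [KaKr, KS1, KS2]. The multi-period case is left open there, the stated obstacle being the verification of (D).

Two later papers address the underlying duality problem.

- Klein and Köstenberger [KK] obtain (D) for a class of models by enlarging the $\sigma$-field. Example 6 below shows that no enlargement works for some standard sets of priors.
- Larsson, Ramdas and Ruf [LRR] prove a minimax theorem for testing arbitrary hypotheses, using finitely additive measures. They also give a countably additive version for weakly compact convex sets.

All measures in this paper are countably additive, and no compactness is assumed.

## 2. New results

Write $Q(f)=\int f\,dQ$. A *test* is a measurable function $h:\Omega\to[0,1]$. When $P$ is fixed, $Q^a$ denotes the absolutely continuous part of $Q$ with respect to $P$. The map $Q\mapsto Q^a$ is affine. For $\lambda>0$, the total mass of $Q\wedge\lambda P$ is
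$$\|Q\wedge\lambda P\|=\min_{h\text{ test}}\{Q(h)+\lambda P(1-h)\}=\min_{h\text{ test}}\{Q^a(h)+\lambda P(1-h)\}.$$
In particular, $d_{TV}(P,Q):=\sup_A|P(A)-Q(A)|=1-\|Q\wedge P\|$.

**Definition.** The pair $(P,\mathcal Q)$ has *property* (L) if for every test $f$ there is a $P$-null set $N\in\mathcal F$ such that
$$\sup_{Q\in\mathcal Q}Q(f1_{N^c})\le\sup_{Q\in\mathcal Q}Q^a(f).$$

The null set may depend on $f$, but not on $Q$. Theorem 1 derives the sharp inequality from (L). Theorems 2 and 3 establish (L).

### The sharp inequality

For $0\le a<1$ and $0<b\le1$, consider the condition
$$\mathrm H(a,b):\qquad P(A)>a\ \Longrightarrow\ \sup_{Q\in\mathcal Q}Q(A)\ge b\qquad(A\in\mathcal F).$$

**Theorem 1.** *Let $\mathcal Q$ be nonempty and convex, and let $(P,\mathcal Q)$ have property* (L). *Then for every $\lambda>0$,*
$$\min_{h\text{ test}}\Big\{\sup_{Q\in\mathcal Q}Q(h)+\lambda P(1-h)\Big\}=\sup_{Q\in\mathcal Q}\|Q\wedge\lambda P\|.\tag{1}$$
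*If $\mathrm H(a,b)$ holds, then for every $\eta>0$ there is $Q\in\mathcal Q$ with*
$$Q(A)\ge b\,\frac{P(A)-a}{1-a}-\eta\qquad\text{for all }A\in\mathcal F.\tag{2}$$
*For all $0<a<p<1$ and $0<b\le1$, the constant $b(p-a)/(1-a)$ at level $P(A)=p$ is optimal, even when $P$ dominates $\mathcal Q$.*

With $(a,b)=(\varepsilon,\delta)$, this replaces $\varepsilon\delta/2$ in (HS) by any number below $\varepsilon\delta/(1-\varepsilon)$.

The dual theorem is the same inequality applied to complements. Let $0<\varepsilon<1$ and $0<\delta\le1$, and suppose that $P(A)<\delta$ implies $\inf_QQ(A)\le\varepsilon$. This is $\mathrm H(1-\delta,1-\varepsilon)$, and (2) becomes
$$Q(A)\le\varepsilon+\frac{1-\varepsilon}{\delta}P(A)+\eta\qquad\text{for all }A\in\mathcal F.\tag{3}$$
Taking $\eta=\varepsilon^2$ gives the conclusion of (HS′). In both cases the hypothesis is needed only for the prior $P$ at hand, and one $Q$ serves all levels of $P(A)$.

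### The exact condition on the priors

Following [LMS], call $P\in\mathcal P$ *supported* if there is $C\in\mathcal F$ with $P(C)=1$ such that every measurable $P$-null subset of $C$ is polar.

**Theorem 2.** *The following are equivalent.*

1. *Every $P\in\mathcal P$ is supported.*
2. *$(P,\mathcal Q)$ has property* (L) *for every $P\in\mathcal P$ and every nonempty convex $\mathcal Q\lll\mathcal P$.*
3. *For all such pairs and all $a,b$, condition $\mathrm H(a,b)$ implies the conclusion* (2).
4. (HS) *holds for every nonempty convex $\mathcal Q\lll\mathcal P$ and all $\varepsilon,\delta>0$.*

*These conditions are strictly weaker than* (D).

Discrete priors are supported by their atoms. Thus Theorem 2 covers multi-period robust binomial models on their original $\sigma$-fields.

### Martingale measures

A *market* is one of the two models of Bouchard and Nutz [BN].

**Type I (one period).** The space $(\Omega,\mathcal F)$ and the nonempty convex set $\mathcal P$ are arbitrary, and $\Delta S$ is an $\mathbb R^d$-valued random vector. The *gains* are $G=H\cdot\Delta S$ with $H\in\mathbb R^d$. The set $\mathcal Q$ consists of the probabilities $Q\lll\mathcal P$ under which $\Delta S$ is integrable with mean zero. This is the setting of [CKKS], without (D).

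**Type II ($T$ periods).** Let $\Omega_1$ be Polish and $\Omega_t=\Omega_1^t$, with $\Omega_0$ a point. Let $\mathcal F_t$ be the universal completion of the Borel $\sigma$-field of $\Omega_t$, and put $(\Omega,\mathcal F)=(\Omega_T,\mathcal F_T)$.

For $t<T$ and $\omega\in\Omega_t$, a nonempty convex set $\mathcal P_t(\omega)$ of probabilities on $\Omega_1$ is given, and the graph of $\mathcal P_t$ is analytic. The priors are the products $P_0\otimes\dots\otimes P_{T-1}$ of universally measurable selectors of the $\mathcal P_t$.

The stocks $S_t:\Omega_t\to\mathbb R^d$ and the options $g:\Omega\to\mathbb R^e$, $e\ge0$, are Borel. The gains are
$$G=(H\bullet S)_T+\xi\cdot g,\qquad (H\bullet S)_t=\sum_{s=1}^tH_s\cdot\Delta S_s,$$
with $H$ predictable and $\xi\in\mathbb R^e$. The set $\mathcal Q$ consists of the $Q\lll\mathcal P$ under which $S$ is a martingale and $g$ is integrable with mean zero.

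In both types, the *no-arbitrage condition* NA says that a gain which is nonnegative q.s. vanishes q.s.

**Theorem 3.** *In a market of either type satisfying* NA, *the pair $(P,\mathcal Q)$ has property* (L) *for every $P\in\mathcal P$. Hence Theorem 1 applies. Moreover, for every test $f$,*
$$\sup_{Q\in\mathcal Q}Q^a(f)=\min\{x:\ \text{some gain }G\text{ has }x+G\ge0\text{ q.s. and }x+G\ge f\ P\text{-a.s.}\}.\tag{4}$$

The reductions in [OW, BC] express a quasi-sure superhedging price through a suitably chosen prior. In (4) the prior is prescribed, and it may admit arbitrage on its own.

### Large financial markets

Consider a sequence of markets with priors $\mathcal P^n$ and martingale measures $\mathcal Q^n$. Take $n_1<n_2<\cdots$, gains $G_k\ge-c_k$ q.s. in market $n_k$, priors $P_k\in\mathcal P^{n_k}$, and $\alpha>0$. These data form an *asymptotic arbitrage*

- *of the first kind* (AA1) if $c_k\to0$ and $P_k(G_k\ge\alpha)\ge\alpha$ for all $k$;
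- *of the second kind* (AA2) if $c_k=1$ and $P_k(G_k\ge\alpha)\to1$.

They form a *strong asymptotic arbitrage* if $c_k\to0$ and $P_k(G_k\ge\alpha)\to1$. Contiguity, written $(P^n)\triangleleft(Q^n)$, means that $Q^n(A^n)\to0$ implies $P^n(A^n)\to0$.

**Theorem 4.** *Take any sequence of markets satisfying* NA. *The horizons and the numbers of stocks and options may depend arbitrarily on $n$.*

**(a)** *There is no* AA1 *if and only if for every sequence $P^n\in\mathcal P^n$ there are $Q^n\in\mathcal Q^n$ with $(P^n)\triangleleft(Q^n)$. One can also require $P^n\ll Q^n$.*

**(b)** *There is no* AA2 *if and only if $(\mathcal Q^n)$ is weakly contiguous to every sequence $P^n\in\mathcal P^n$. This means that for each $\varepsilon>0$ there are $\delta>0$ and $Q^n\in\mathcal Q^n$ such that, for all large $n$, $P^n(A)<\delta$ implies $Q^n(A)<\varepsilon$.*

**(c)** *There is a strong asymptotic arbitrage if and only if*
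$$\limsup_{n\to\infty}\ \sup_{P\in\mathcal P^n}\ \inf_{Q\in\mathcal Q^n}d_{TV}(P,Q)=1.$$

Parts (a) and (b) remove both (D) and the one-period restriction from [CKKS, Theorems 4.12 and 4.14].

In [CKKS], weak contiguity is required for all $n$. The qualification "for all large $n$" is necessary. To see this, let the first market have two states, $\Delta S=\pm1$, and all probabilities as priors, and let all other markets have constant prices. There is no AA2. But the only martingale measure of the first market gives mass $1/2$ to a null set of the prior $\delta_{+1}$.

Finally, we record a criterion for (L) that involves only $\mathcal Q$. Call $\mathcal Q$ *measure convex* if it contains the barycentre of every probability carried by a weakly compact subset of $\mathcal Q$.

**Proposition 5.** *Let $\mathcal Q$ be a nonempty, analytic, measure convex set of Borel probabilities on a Polish space. Then $(P,\mathcal Q)$ has property* (L) *for every Borel probability $P$.*

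This is a quantitative variant of Mokobodzki's separation theorem for measure convex sets (see [Ta] and [KL, Chapter IX]). A similar capacity argument appears in [ADS]. We claim no novelty for the method, and Theorems 1–4 do not depend on it.

## 3. Proof of Theorem 1

We use Fan's minimax theorem [F]. Let $X$ be a compact convex subset of a Hausdorff topological vector space and let $Y$ be convex. If $F:X\times Y\to\mathbb R$ is convex and lower semicontinuous in $x$ and concave in $y$, then $\min_x\sup_yF=\sup_y\min_xF$. The use of duality and level sets follows [KS1, CKKS].

**The identity (1).** Let $m$ be its right-hand side. Every test $h$ satisfies $\sup_QQ(h)+\lambda P(1-h)\ge m$.

Apply Fan's theorem to the weak\* compact set $X=\{f\in L^\infty(P):0\le f\le1\}$, to $Y=\mathcal Q$, and to $F(f,Q)=Q^a(f)+\lambda P(1-f)$. This gives a test $f$ with
$$\sup_QQ^a(f)+\lambda P(1-f)=m.$$
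With $N$ as in (L), the test $h=f1_{N^c}$ attains the value $m$ in (1).

**The inequality (2).** Put $\lambda=b/(1-a)$. Let $h$ be a test with $P(h)>a$, and let $0<s<(P(h)-a)/(1-a)$. Then $P(h>s)>a$, since otherwise
$$P(h)\le s+(1-s)a=a+s(1-a)<P(h).$$
By $\mathrm H(a,b)$ we get $\sup_QQ(h)\ge sb$. Letting $s$ increase to its upper limit gives
$$\sup_QQ(h)\ge\lambda(P(h)-a).$$
This also holds trivially if $P(h)\le a$. So the left-hand side of (1) is at least $\lambda(1-a)=b$, and some $Q\in\mathcal Q$ has $\|Q\wedge\lambda P\|\ge b-\eta$. Then $Q(A)+\lambda P(A^c)\ge b-\eta$ for all $A$, which is (2).

**Optimality.** Let $P$ be Lebesgue measure on $[0,1]$. Fix $0<a'<a<p<c<1$ and put
$$\mathcal Q=\{Q\ll P:\ Q([0,a'])=0,\ Q((a',c))\le b\}.$$
This set is convex. If $P(A)\ge a$, then
$$Q=b\,P(\,\cdot\mid A\setminus[0,a'])+(1-b)\,P(\,\cdot\mid[c,1])$$
belongs to $\mathcal Q$ and has $Q(A)\ge b$.

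Now take any $Q\in\mathcal Q$. View $[a',c)$ as a circle and average over its arcs of length $p-a'$. Some such arc $J$ has $Q(J)\le b(p-a')/(c-a')$. The set $A=[0,a']\cup J$ has $P(A)=p$ and $Q(A)=Q(J)$. As $a'\uparrow a$ and $c\uparrow1$, the bound tends to $b(p-a)/(1-a)$. ∎

## 4. Proof of Theorem 2

**1 ⇒ 2.** Let $C$ support $P$. If $Q\lll\mathcal P$, then $Q(\cdot\cap C)\ll P$, so $Q^a=Q(\cdot\cap C)$. Take $N=C^c$.

**2 ⇒ 3** is Theorem 1.

**3 ⇒ 4.** The conclusion of (HS) is vacuous if $\varepsilon>1/2$. Otherwise its hypothesis forces $\delta\le1$ and gives $\mathrm H(\varepsilon,\delta)$. Use (2) with $\eta=\varepsilon\delta/2$.

**4 ⇒ 1.** Suppose $P\in\mathcal P$ is not supported. Call a measurable set *good* if all its measurable $P$-null subsets are polar. Countable unions of good sets are good, so there is a good set $C$ of maximal $P$-measure. Its complement $B$ has $P(B)>0$. Define the convex set of probabilities
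$$\mathcal Q=\{Q\lll\mathcal P:\ Q\perp P(\cdot\cap B)\}.$$

Let $A$ be non-polar. We claim that $A$ contains a non-polar measurable set $D$ with $P(D\cap B)=0$. If $P(A\cap B)=0$, take $D=A$. Otherwise $A\cap B$ is not good, by maximality of $C$, so it contains a non-polar $P$-null set $D$.

Choose $P'\in\mathcal P$ with $P'(D)>0$. Then $Q=P'(\cdot\mid D)$ lies in $\mathcal Q$ and $Q(A)=1$. Thus $\mathcal Q$ is nonempty and satisfies the hypothesis of (HS) with $\delta=1$ and every $\varepsilon>0$.

However, each $Q\in\mathcal Q$ vanishes on a set of $P$-measure at least $P(B)$. So (HS) fails for $\varepsilon=P(B)/2$, and it would fail with any positive constant in place of $\varepsilon\delta/2$.

**(D) implies 1.** Fix $P\in\mathcal P$. The functional $\mu\mapsto\mu^a(\Omega)$ is linear and continuous on $E$. By (D) it is represented by some $h$. Testing with $\mu=P(\cdot\cap A)$ shows that $h=1$ $P$-a.s. If $N\subseteq\{h=1\}$ is $P$-null and $P'\in\mathcal P$, testing with $\mu=P'(\cdot\cap N)$ gives $P'(N)=0$. So $\{h=1\}$ supports $P$.

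**1 does not imply (D).** Let $\mathcal P$ consist of the finitely supported probabilities on the Borel sets of $[0,1]$. Each is supported. For a non-Borel set $Z$, the functional $\mu\mapsto\sum_{x\in Z}\mu(\{x\})$ is continuous on $E$. It could only be represented by $1_Z$, which is not measurable. ∎

**Example 6.** Let $\Omega_1=[-1,1]$, $\Delta S_t=\omega_t$ and $e=0$. Let $\nu$ be the uniform law, fix $0<\kappa\le1$, and take the contamination neighbourhood
$$\mathcal P_t(\omega)=\{(1-\kappa)\nu+\kappa R:\ R\text{ a probability on }[-1,1]\}.$$
NA holds by (B3) below. Every point of $\Omega$ is non-polar and $\nu^{\otimes T}$-null, so the prior $\nu^{\otimes T}$ is not supported. This remains true after any extension of the priors to a larger $\sigma$-field on $\Omega$. Hence (D) and the abstract statement (HS) fail on every such extension, even for $T=1$. Theorems 3 and 4 nevertheless apply.

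## 5. Proof of Theorem 3

### 5.1 Quoted facts

In Type II, let $\mathcal Q_t(\omega)$ be the set of martingale measures of the Type I market $(\Omega_1,\mathcal P_t(\omega),\Delta S_{t+1}(\omega,\cdot))$. Let $N_t\subseteq\Omega_t$ be the set where this one-period market violates NA. We use the conventions $\infty-\infty=-\infty$ and $\sup\emptyset=-\infty$.

- **(B1)** Under NA, for each $P\in\mathcal P$ there is $Q\in\mathcal Q$ with $P\ll Q$. [BN, First Fundamental Theorem and Theorem 3.1]
- **(B2)** Under NA, for each bounded measurable $f$ (Borel in Type II) there is a gain $G$ with $\sup_{Q\in\mathcal Q}Q(f)+G\ge f$ q.s. [BN, Superhedging Theorem and Theorem 3.4]
- **(B3)** In Type II without options, NA holds if and only if every $N_t$ is polar. [BN, Theorem 4.5]
- **(B4)** If $w:\Omega_{t+1}\to[-\infty,\infty]$ is upper semianalytic, so is $\omega\mapsto\sup_{R\in\mathcal Q_t(\omega)}R(w(\omega,\cdot))$. [BN, Lemma 4.10]
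- **(B5)** If $S$ is a $Q$-martingale and $(H\bullet S)_T^-$ is $Q$-integrable, then $H\bullet S$ is a $Q$-martingale. [JS, Theorems 1 and 2]

By (B5), $Q(G)=0$ whenever $Q\in\mathcal Q$ and the gain $G$ is q.s. bounded below.

The set $\mathcal P$ is convex in Type II as well. Indeed, $P''=\theta P+(1-\theta)P'$ has kernels $r_tP_t+(1-r_t)P'_t$, where $r_t:\Omega_t\to[0,1]$ is a Borel density of $\theta P$ with respect to $P''$ on $\Omega_t$. Consequently $\mathcal Q$ is convex in both types.

Fix $P\in\mathcal P$ and a test $f$, and put
$$x=\sup_{Q\in\mathcal Q}Q^a(f).$$
Changing $f$ on a $P$-null set affects neither (L) nor (4). So in Type II we may assume that $f$ is Borel.

The idea is to attach to each observation a mark, where the mark $1$ certifies that the observation was drawn from $P$. We superhedge $f$ on the event that all marks equal $1$, and then remove the marks from the strategy. Applying [BN] on an enlarged space is a known device; see, for example, [ADOT].

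### 5.2 Property (L) in Type I

On $\Omega\times\{0,1\}$, keep the same $\Delta S$ and take the convex set of priors
$$\bar{\mathcal P}=\{\theta\,P\otimes\delta_1+(1-\theta)\,R\otimes\delta_0:\ R\in\mathcal P,\ 0\le\theta\le1\}.$$
Their $\Omega$-marginals are exactly the elements of $\mathcal P$, so this market satisfies NA.

Let $\bar Q$ be one of its martingale measures. Its $\Omega$-marginal $Q$ lies in $\mathcal Q$. The measure $\bar Q(\cdot\times\{1\})$ is at most $Q$ and is absolutely continuous with respect to $P$. Hence it is at most $Q^a$.

Apply (B2) to the claim $f(\omega)1_{\{z=1\}}$. We obtain $G=H\cdot\Delta S$ with $x+G\ge0$ $\mathcal P$-q.s. and $x+G\ge f$ $P$-a.s. The set $N=\{x+G<f\}$ is $P$-null, and $Q(f1_{N^c})\le Q(x+G)=x$ for all $Q\in\mathcal Q$.

### 5.3 Property (L) in Type II

**Step 1: the marked market.** Write $P=P_0\otimes\dots\otimes P_{T-1}$. Since $P_t$ is universally measurable, there is a Borel set $B_t\subseteq\Omega_t$ of full $P$-measure on which $P_t$ is Borel.

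Put $\bar\Omega_1=\Omega_1\times\{0,1\}$. For $(\omega,z)\in\Omega_t\times\{0,1\}^t$, define
$$\bar{\mathcal P}_t(\omega,z)=\{\theta\,P_t(\omega)\otimes\delta_1+(1-\theta)\,R\otimes\delta_0:\ R\in\mathcal P_t(\omega),\ 0\le\theta\le1_{B_t}(\omega)\}.$$
These sets are nonempty and convex. Their graph is a Borel image of the analytic set of allowed quadruples $(\omega,z,R,\theta)$, so it is analytic.

Keeping $S$ and $g$ as functions of $\omega$ alone, we obtain a Type II market with priors $\bar{\mathcal P}$ and martingale measures $\bar{\mathcal Q}$. Write $\mathbf 0$ and $\mathbf 1$ for the constant strings of marks. The choice $\theta=0$, and the choice $(\theta,R)=(1_{B_t},P_t)$, show respectively that
$$P'\otimes\delta_{\mathbf 0}\in\bar{\mathcal P}\quad\text{for all }P'\in\mathcal P,\qquad P\otimes\delta_{\mathbf 1}\in\bar{\mathcal P}.\tag{5}$$

Let $\bar P\in\bar{\mathcal P}$ and $z\in\{0,1\}^T$. The measure $\bar P(\cdot\times\{z\})$ on $\Omega$ is the product of the subprobability kernels
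$$k_t(\omega)=\bar P_t(\omega,z_1,\dots,z_t)(\,\cdot\times\{z_{t+1}\}).$$
Each $k_t(\omega)$ is a multiple of an element of $\mathcal P_t(\omega)$, and is a multiple of $P_t(\omega)$ if $z_{t+1}=1$. Normalize $k_t$ where it is nonzero, and use $P_t$ elsewhere. This gives a universally measurable selector of $\mathcal P_t$ that is at least $k_t$. Therefore
$$\bar P(\cdot\times\{z\})\le P^z\quad\text{for some }P^z\in\mathcal P,\qquad\text{with }P^{\mathbf 1}=P.\tag{6}$$

This has two consequences. First, if $A$ is $\mathcal P$-polar, then $A\times\{0,1\}^T$ is $\bar{\mathcal P}$-polar.

Second, let $\bar Q\in\bar{\mathcal Q}$, say $\bar Q\ll\bar P$, and let $Q$ be its $\Omega$-marginal. Then $Q\ll2^{-T}\sum_zP^z\in\mathcal P$, and the tower property gives $Q\in\mathcal Q$. The measure $\bar Q(\cdot\times\{\mathbf 1\})$ is at most $Q$, and by (6) it is absolutely continuous with respect to $P$. Hence
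$$\bar Q(\cdot\times\{\mathbf 1\})\le Q^a.\tag{7}$$

**Step 2: the marked market satisfies NA.** The $\Omega_1$-marginals of the elements of $\bar{\mathcal P}_t(\omega,z)$ form exactly $\mathcal P_t(\omega)$. So one-period NA fails precisely on $N_t\times\{0,1\}^t$, which is polar by (B3) and Step 1. By (B3) again, the marked market without options satisfies NA.

Now suppose $\bar G=(\bar H\bullet S)_T+\xi\cdot g\ge0$ $\bar{\mathcal P}$-q.s. Put $H^0=\bar H(\cdot,\mathbf 0)$ and $G^0=(H^0\bullet S)_T+\xi\cdot g$. By (5), $G^0\ge0$ $\mathcal P$-q.s. Thus $G^0=0$ $\mathcal P$-q.s., and hence $\bar{\mathcal P}$-q.s. It follows that $\bar G=((\bar H-H^0)\bullet S)_T$ q.s. This gain uses no options, so it vanishes q.s.

**Step 3: superhedging.** Apply (B2) in the marked market to $f1_{\{z=\mathbf 1\}}$. By (7), there are $\bar H$ and $\xi$ such that, with $\bar X=x+\bar H\bullet S$ and $u=-\xi\cdot g$,
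$$\bar X_T\ge u+f1_{\{z=\mathbf 1\}}\qquad\bar{\mathcal P}\text{-q.s.}\tag{8}$$

**Step 4: safe positions.** On the original space define
$$w_T=u,\qquad w_t(\omega)=\sup_{R\in\mathcal Q_t(\omega)}R(w_{t+1}(\omega,\cdot)).$$
These functions are upper semianalytic by (B4). Call $(\omega,y,v)\in\Omega_t\times\mathbb R\times\mathbb R^d$ *safe* if
$$R\big(w_{t+1}(\omega,\cdot)>y+v\cdot\Delta S_{t+1}(\omega,\cdot)\big)=0\qquad\text{for all }R\in\mathcal P_t(\omega).\tag{9}$$
Integrating against the elements of $\mathcal Q_t(\omega)$ shows that
$$(\omega,y,v)\text{ safe}\ \Longrightarrow\ y\ge w_t(\omega).\tag{10}$$

The probability in (9) is upper semianalytic in $(\omega,y,v,R)$, by [BS, Proposition 7.48]. So the quadruples with $R\in\mathcal P_t(\omega)$ for which it is positive form an analytic set. The projection of this set is the set $U_t$ of unsafe triples, which is therefore analytic.

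The Jankov–von Neumann theorem [BS, Proposition 7.49] gives a universally measurable choice $\rho_t(\omega,y,v)\in\mathcal P_t(\omega)$ on $U_t$ that makes the probability in (9) positive. Off $U_t$, set $\rho_t(\omega,y,v)=P_t(\omega)$.

We claim that for every $t<T$,
$$(\omega,\bar X_t,\bar H_{t+1})\text{ is safe}\qquad\bar{\mathcal P}\text{-q.s.}\tag{11}$$
We argue by backward induction. By (8), $\bar X_T\ge w_T$ q.s. Suppose that $\bar X_{t+1}\ge w_{t+1}$ q.s., and that the triple at time $t$ is unsafe with positive probability under some $\bar P\in\bar{\mathcal P}$. Replace the kernel $\bar P_t$ by
$$\rho_t(\omega,\bar X_t,\bar H_{t+1})\otimes\delta_0.$$
This is a universally measurable selector of $\bar{\mathcal P}_t$, because compositions of universally measurable maps are universally measurable. Under the resulting prior, $\bar X_{t+1}<w_{t+1}$ has positive probability, a contradiction. So (11) holds at time $t$. By (10), $\bar X_t\ge w_t$ q.s., which continues the induction.

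**Step 5: removing the marks.** Put $H=\bar H(\cdot,\mathbf 1)$ and $X=x+H\bullet S$. Let $\tau$ be the first $t<T$ at which $(\omega,X_t,H_{t+1})$ is unsafe, and let $\tau=T$ if there is none. This is a stopping time, since the sets $U_t$ are analytic. By (5), (8) and (11), the set
$$N=\{\tau<T\}\cup\{X_T<u+f\}$$
is $P$-null. The triple at time $0$ is deterministic, so $\tau\ge1$ everywhere.

Let $Q\in\mathcal Q$, and disintegrate it as $Q_0\otimes\dots\otimes Q_{T-1}$. Since $Q\ll P'$ for some $P'\in\mathcal P$, Bayes' formula gives $Q_t(\omega)\ll P'_t(\omega)$ for $Q$-a.e. $\omega$. Together with the martingale property, this yields
$$Q_t(\omega)\in\mathcal Q_t(\omega)\qquad\text{for }Q\text{-a.e. }\omega.$$

Put $M_t=E_Q[u\mid\mathcal F_t]$. Backward induction from $M_T=w_T$ gives $M_t\le w_t$ $Q$-a.s. On $\{\tau>t\}$ the triple at time $t$ is safe, so $X_{t+1}\ge w_{t+1}$ $Q$-a.s. on that event. As $\tau\ge1$, we obtain $X_\tau\ge w_\tau\ge M_\tau$ $Q$-a.s.

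On $N^c$ we also have $X_\tau=X_T\ge u+f=M_\tau+f$. Therefore
$$X_\tau\ge M_\tau+f1_{N^c}\qquad Q\text{-a.s.}$$
The right-hand side is integrable, and $Q(M_\tau)=Q(u)=0$. Applying (B5) to the strategy stopped at $\tau$ gives
$$x=Q(X_\tau)\ge Q(f1_{N^c}).$$
The set $N$ does not depend on $Q$, so (L) is proved.

### 5.4 Formula (4)

Take $N$ as in (L). In Type II, enlarge it to a Borel $P$-null set. Applying (B2) to $f1_{N^c}$ shows that $x$ belongs to the set on the right of (4).

Conversely, suppose $y+G\ge0$ q.s. and $y+G\ge f$ $P$-a.s. Then for every $Q\in\mathcal Q$,
$$Q^a(f)\le Q^a(y+G)\le Q(y+G)=y.$$
This completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 4

Given Theorems 1 and 3, the argument follows the pattern of [KS2, CKKS]. We use two facts, valid in each market.

- **(T1)** If a gain satisfies $G\ge-c$ q.s., then $Q(G\ge\alpha)\le c/(c+\alpha)$ for all $Q\in\mathcal Q$ and $\alpha>0$.
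- **(T2)** If $\sup_QQ(A)\le c$ and $P\in\mathcal P$, there is a gain $G\ge-c$ q.s. with $P(G\ge1-c)\ge P(A)$.

Fact (T1) is Markov's inequality for $G+c$. Fact (T2) is (B2) applied to $1_A$; in Type II, first replace $A$ by a Borel subset of the same $P$-measure.

**(a)** Assume there is no AA1, and fix a sequence $(P^n)$. For each integer $m\ge2$ there is $b_m\in(0,1]$ such that $(P^n,\mathcal Q^n)$ satisfies $\mathrm H(1/m,b_m)$ for all large $n$. Otherwise there would be $n_1<n_2<\cdots$ and sets $A_k$ with
$$P^{n_k}(A_k)>\frac1m,\qquad\sup_{Q\in\mathcal Q^{n_k}}Q(A_k)<\frac1{k+1},$$
and (T2) would give an AA1 with $\alpha=1/m$.

Apply Theorems 3 and 1 with $\eta=b_m/m$. We obtain $Q^{n,m}\in\mathcal Q^n$ such that, for all large $n$ (depending on $m$),
$$Q^{n,m}(A)\ge b_m\big(P^n(A)-2/m\big)\qquad\text{for all }A.$$
For the remaining $n$, choose $Q^{n,m}\in\mathcal Q^n$ arbitrarily. By (B1), choose $Q^{n,1}\in\mathcal Q^n$ with $P^n\ll Q^{n,1}$. Set
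$$Q^n=\frac1{1-2^{-n}}\sum_{m=1}^n2^{-m}Q^{n,m}\in\mathcal Q^n.$$
Then $P^n\ll Q^n$. For each fixed $m\ge2$ and all large $n$,
$$P^n(A)\le\frac2m+\frac{2^m}{b_m}Q^n(A)\qquad\text{for all }A.$$
Hence $(P^n)\triangleleft(Q^n)$.

Conversely, given an AA1, extend its priors $P_k$ to a full sequence $(P^n)$. By (T1), $\sup_{Q\in\mathcal Q^{n_k}}Q(G_k\ge\alpha)\to0$, while $P_k(G_k\ge\alpha)\ge\alpha$. So $(P^n)$ is contiguous to no sequence $Q^n\in\mathcal Q^n$.

**(b)** Assume there is no AA2. Fix $(P^n)$ and $0<\varepsilon<1$. There is $\delta\in(0,1]$ such that $(P^n,\mathcal Q^n)$ satisfies $\mathrm H(1-\delta,1-\varepsilon)$ for all large $n$. Otherwise, along a subsequence there would be sets with $P^{n_k}(A_k)\to1$ and $\sup_QQ(A_k)<1-\varepsilon$, and (T2) would give an AA2 with $\alpha=\varepsilon$.

Use Theorem 3 and inequality (3) with $\eta=\varepsilon$. For all large $n$ there is $Q^n\in\mathcal Q^n$ such that $P^n(A)<\varepsilon\delta$ implies $Q^n(A)<3\varepsilon$. Since $\varepsilon$ was arbitrary, this is weak contiguity.

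Conversely, an AA2 has $P_k(G_k<\alpha)\to0$. By (T1), $Q(G_k<\alpha)\ge\alpha/(1+\alpha)$ for every $Q\in\mathcal Q^{n_k}$. So weak contiguity fails for any sequence of priors extending $(P_k)$.

**(c)** Given a strong asymptotic arbitrage, (T1) yields
$$\inf_{Q\in\mathcal Q^{n_k}}d_{TV}(P_k,Q)\ge P_k(G_k\ge\alpha)-\frac{c_k}{c_k+\alpha}\longrightarrow1.$$

Conversely, suppose the limit superior equals $1$. Choose a subsequence and priors $P_k\in\mathcal P^{n_k}$ such that $r_k=\sup_{Q\in\mathcal Q^{n_k}}\|Q\wedge P_k\|$ tends to $0$ and $r_k\le1/4$. Let $h_k$ attain the minimum in (1) for $\lambda=1$, and put $A_k=\{h_k>1/2\}$. Then
$$\sup_{Q\in\mathcal Q^{n_k}}Q(A_k)\le2r_k,\qquad P_k(A_k^c)\le2r_k.$$
By (T2), there is a strong asymptotic arbitrage with $\alpha=1/2$. ∎

Apart from the addendum $P^n\ll Q^n$, this proof uses only convexity of $\mathcal Q^n$, (T1), (T2) and (L). By Proposition 5, it therefore applies to any other model, including one in continuous time, whose pricing measures form analytic measure convex sets on Polish spaces and satisfy (T1) and (T2).

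## 7. Proof of Proposition 5

Fix a Borel test $f$, put $s=\sup_{Q\in\mathcal Q}Q^a(f)$, and let $c>s$. For any set $\Sigma$ of probabilities, call a test $h$ *feasible* if $Q(fh)\le c$ for all $Q\in\Sigma$. Define the monotone set function
$$\gamma(\Sigma)=\inf\{P(1-h):\ h\text{ feasible for }\Sigma\}\in[0,1].$$

*Continuity along increasing sequences.* Let $\Sigma_j\uparrow\Sigma$. Take $h_j$ feasible for $\Sigma_j$ with $P(1-h_j)\to\lim_j\gamma(\Sigma_j)$. By weak compactness in $L^2(P)$ and Mazur's lemma, there are $h'_j\in\operatorname{conv}(h_j,h_{j+1},\dots)$ converging $P$-a.s. By Fatou's lemma, $h=\liminf_jh'_j$ is feasible for $\Sigma$. Also $P(1-h)=\lim_j\gamma(\Sigma_j)$. Thus $\gamma(\Sigma_j)\uparrow\gamma(\Sigma)$.

*Outer regularity.* Let $h$ be feasible for $\Sigma$, and let $0<\eta<1$. By Lusin's theorem, $fh$ is continuous on a compact set $C$ with $P(C^c)<\eta$. Put $h'=(1-\eta)h1_C$, so that $fh'$ is upper semicontinuous. Then $O=\{Q:Q(fh')<c\}$ is weakly open and contains $\Sigma$. Moreover, $\gamma(O)\le P(1-h)+2\eta$.

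So $\gamma$ is a capacity. Since $\mathcal Q$ is analytic, Choquet's capacitability theorem [Ke, Theorem 30.13] gives
$$\gamma(\mathcal Q)=\sup\{\gamma(K):K\subseteq\mathcal Q\text{ compact}\}.$$

Let $K\subseteq\mathcal Q$ be nonempty and compact. The set $\tilde K$ of barycentres of probabilities on $K$ is compact and convex, and $K\subseteq\tilde K\subseteq\mathcal Q$. Let $\mathcal T$ be the convex set of tests $h$ for which $fh$ is upper semicontinuous.

Fix $\lambda>0$ and $Q\in\tilde K$. There are compact sets $C$, with $P(C^c)$ arbitrarily small, on which $f$ is continuous and which are null for $Q-Q^a$. Taking $h=1_C$ shows that
$$\inf_{h\in\mathcal T}\{Q(fh)+\lambda P(1-h)\}\le s.$$
Apply Fan's theorem to the negative of the expression in braces, on $\tilde K\times\mathcal T$. It gives one $h\in\mathcal T$ with $Q(fh)+\lambda P(1-h)<c$ for all $Q\in\tilde K$. Hence $\gamma(K)\le c/\lambda$. Letting $\lambda\to\infty$ gives $\gamma(K)=0$, and so $\gamma(\mathcal Q)=0$.

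This holds for every $c>s$. We can therefore choose tests $h_j$ with $P(1-h_j)\le2^{-j}$ and $\sup_{Q\in\mathcal Q}Q(fh_j)\le s+1/j$. The set $N=\{\liminf_jh_j<1\}$ is $P$-null. By Fatou's lemma, $Q(f1_{N^c})\le s$ for all $Q\in\mathcal Q$. ∎
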